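# Quadratic bounds in the structure theorem for graphs with an excluded topological minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph with no subdivision of $K_r$ has a tree-decomposition of adhesion $O(r^2)$ in which each torso either has at most $r-1$ vertices of degree at least $10r^2$, or has no $K_{8r^2}$-minor. The previous bound, due to Erde and Weißauer, allowed about $r^2$ vertices of degree at least $2r^4$. The number $r-1$ is best possible, and none of the other three bounds can be replaced by $o(r^2)$. We also answer in the negative a question of Weißauer on graphs with no $k$-block.

## 1. Introduction

Graphs are finite and simple. The *adhesion sets* of a tree-decomposition are the intersections of adjacent bags, and its *adhesion* is their maximum size. The *torso* of a bag is the subgraph it induces, with each adhesion set at that bag made into a clique.

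An **$(s,D,m)$-decomposition** is a tree-decomposition in which every torso either

1. has at most $s$ vertices of degree at least $D$, or
2. has no $K_m$-minor.

### Previous results

Grohe and Marx [4] proved that graphs with no $K_r$-subdivision have such decompositions, with parameters depending only on $r$. To my knowledge, the best bounds so far are the following; see also the survey [8, Theorem 4.26].

**Theorem (Erde and Weißauer [3]).** *Every graph with no $K_r$-subdivision has an $(r^2-1,\,2r^4,\,2r^2)$-decomposition of adhesion less than $r^2$.*

Dvořák [2] refined the topological part of the Grohe–Marx theorem. Liu and Thomas [5] obtained a version in which the degree parameter is the maximum degree of the excluded graph. Their result describes the structure relative to one tangle and does not bound degrees in torsos.

### New results

**Theorem 1.** *For $r\ge2$, every graph with no $K_r$-subdivision has an $(r-1,\,10r^2,\,8r^2)$-decomposition of adhesion less than $4r^2$.*

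The method applies to other excluded graphs. For those of bounded degree, all four bounds become linear.

**Theorem 2.** *Let $H$ have $h$ vertices, $e\geq1$ edges, maximum degree $\Delta$ and no isolated vertices. Every graph with no $H$-subdivision has an $(h-1,\,24e+4\Delta^2,\,40e)$-decomposition of adhesion less than $20e$.*

In Theorem 1 the constants for the adhesion and the clique minor are four times those of [3]. The bound $r-1$ can also be obtained without that loss.

**Theorem 3.** *For $r\ge2$, every graph with no $K_r$-subdivision has an $(r-1,\,r^4,\,2r^2)$-decomposition of adhesion less than $r^2$.*

Finally, we prove lower bounds.

**Theorem 4.** *Let $r\ge7$. Suppose that every graph with no $K_r$-subdivision has an $(s,D,m)$-decomposition of adhesion at most $a$. Then:*

* (a) $s\ge r-1$;
* (b) *both $a$ and $\max(s,D)$ are at least $(r-3)(r-4)-1$;*
* (c) $m(m-1)\ge\frac15\binom r4$;
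* (d) $D>(r-2)^2/(32\log_2^2r)$.

Thus Theorem 1 has the optimal value of $s$, and the optimal orders of $a$ and $m$, however large the other parameters are allowed to be. Its degree bound has optimal order whenever $s=o(r^2)$. For unrestricted $s$, a gap of $O(\log^2r)$ remains.

A *$k$-block* is a maximal set of at least $k$ vertices, no two of which can be separated by deleting fewer than $k$ other vertices. Weißauer [9] showed that graphs with no $k$-block have tree-decompositions whose torsos have fewer than $k$ vertices of degree at least $2k^2$. He asked whether one can instead have boundedly many vertices of degree at least $\alpha k$, for some constant $\alpha$. The graphs we construct for (d) have no $r$-block. So the answer is no, and his exponent $2$ is optimal.

### Sources of the method

The main new tool is Lemma 9. It shows that many separators of order $O(r^2)$ can be chosen to lie, apart from $O(r)$ vertices each, in one common set of size $O(r^2)$. The comparable statement in [5] uses a common set of exponential size.

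The matroid below is a version of the matroid of a tangle [6], and Lemma 8 uses the free stars of [5]. Lemma 10 adapts the uncrossing argument of Bellenbaum and Diestel [1]. The degree count in Lemma 11 is related to that of [9]. Recursing on a prescribed vertex set follows [4], and realising torsos by rooted clique minors follows [3, 4].

## 2. The matroid of a clique model

For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$, and let $N[C]=C\cup N(C)$. Write $G^S$ for $G$ with $S$ made into a clique. A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *separator* is $A\cap B$, and its *order* is $|A\cap B|$.

A *$K_n$-model* is a family of $n$ disjoint, connected, pairwise adjacent vertex sets, called *branch sets*. An *$S$-rooted model* is a $K_{|S|}$-model with exactly one vertex of $S$ in each branch set. A separation $(A,B)$ *points to* a model if $B\setminus A$ contains one of its branch sets.

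Apart from textbook facts, we use only the following result.

**Lemma 5** (Robertson and Seymour [7]; see [3, Lemma 7]). *Let $\mathcal M$ be a $K_n$-model in $G^S$, where $n\ge2|S|$. Suppose that no separation $(A,B)$ of $G^S$ with $S\subseteq A$ and order less than $|S|$ points to $\mathcal M$. Then $G$ has an $S$-rooted model.*

Fix a $K_{2\theta}$-model $\mathcal M$ in $G$. It has the following properties.

* **(P1)** If $(A,B)$ points to $\mathcal M$, then every branch set avoiding $A\cap B$ lies in $B\setminus A$.
* **(P2)** If $(A,B)$ has order less than $2\theta$, then $(A,B)$ or $(B,A)$ points to $\mathcal M$.
* **(P3)** If $(A,B)$ and $(A',B')$ point to $\mathcal M$ and have order less than $\theta$, then $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$ point to $\mathcal M$.

The first two are immediate. For (P3), apply (P1) to a branch set avoiding both separators.

For $F\subseteq V(G)$, define
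$$\rho(F)=\min\bigl(\{\theta\}\cup\{|A\cap B|:(A,B)\text{ points to }\mathcal M,\ F\subseteq A\}\bigr).$$

This is the rank function of a matroid of rank $\theta$ on $V(G)$. Indeed, $\rho$ is monotone, $\rho(V(G))=\theta$, and the separation $(F,V(G))$ shows that $\rho(F)\le|F|$. Submodularity follows from monotonicity if one of the two sets has rank $\theta$. Otherwise it follows from (P3), because the two new separations have the same total order as the two old ones.

The words *independent*, *basis* and *closure* always refer to this matroid. By Lemma 5, $G$ has an $I$-rooted model for every independent set $I$.

* **(P4)** If $(A,B)$ points to $\mathcal M$, then $\rho(A\cap B)=\rho(A)$.

To see this, let $(A',B')$ point to $\mathcal M$ with $A\cap B\subseteq A'$. Let $U$ be a component of $G-A'$ containing a branch set. It avoids $A\cap B$, so $U\subseteq B\setminus A$ by (P1). The separation $(V(G)\setminus U,N[U])$ points to $\mathcal M$, has $A$ in its first side, and has its separator inside $A'\cap B'$.

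**Lemma 6.** *Let $(A,B)$ point to $\mathcal M$, and suppose that $Q=A\cap B$ is independent. There is a set $R$ with $Q\subseteq R\subseteq B$ and $|R|=\theta$ such that $G[B]-E(G[Q])$ has an $R$-rooted model. In particular, it has a $Q$-rooted model.*

*Proof.* By (P1), the sets $M\cap B$ for $M\in\mathcal M$ form a $K_{2\theta}$-model $\mathcal M'$ in $G[B]^Q$. Suppose that a separation $(A',B')$ of this graph points to $\mathcal M'$ and has $Q\subseteq A'$. Then $(A\cup A',B')$ is a separation of $G$ of the same order that points to $\mathcal M$. Hence $Q$ is independent for $\mathcal M'$ too. Extend it to a basis $R$ of the matroid of $\mathcal M'$, and apply Lemma 5 to $G[B]-E(G[Q])$ and $R$. ∎

## 3. The effect of excluding a subdivision

Call $\mathcal M$ **$(s,p,d)$-tame** if there are a set $X$ of at most $s$ vertices and an independent set $I$ of at most $p$ vertices such that
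$$\rho(I\cup N(v))\le|I|+d\qquad\text{for every }v\notin X.$$

**Lemma 7.** *If $G$ has no $K_r$-subdivision, then $\mathcal M$ is $(r-1,(r-1)^2,r-2)$-tame.*

*Proof.* Choose distinct vertices $x_1,\dots,x_t$ and disjoint sets $L_i\subseteq N(x_i)$ of size $r-1$ whose union $I$ is independent, with $t\le r$ as large as possible. Put $X=\{x_1,\dots,x_t\}$. If $t<r$, then maximality shows that $X$ and $I$ are as required.

Suppose that $t=r$, and take an $I$-rooted model $(Y_y:y\in I)$ with $y\in Y_y$. Call $y\in L_i$ *dirty* if $Y_y$ meets $X\setminus\{x_i\}$, and *clean* otherwise. If $y$ is dirty, then $Y_y\cup\{x_i\}$ contains a path from $x_i$ to some $x_j\in Y_y$, $j\ne i$, with no inner vertex in $X$. Fix such a path and say that $y$ *serves* the pair $ij$. Keep one of these paths for each served pair.

Distinct dirty elements of $L_i$ serve distinct pairs containing $i$. Hence $L_i$ has at least as many clean elements as there are unserved pairs containing $i$. Assign to each unserved pair $ij$ clean elements $y\in L_i$ and $y'\in L_j$, using no element twice. Choose an $x_i$–$x_j$ path in $Y_y\cup Y_{y'}\cup\{x_i,x_j\}$.

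None of the chosen paths has an inner vertex in $X$, and different paths take their inner vertices from different branch sets. They form a $K_r$-subdivision, a contradiction. ∎

**Lemma 8.** *Let $H$ be as in Theorem 2, and let $\theta\ge2e$. If $G$ has no $H$-subdivision, then $\mathcal M$ is $(h-1,4e,\Delta-1)$-tame.*

*Proof.* Let $V(H)=\{1,\dots,h\}$, with degrees $d_1,\dots,d_h$. An *$i$-star* is a set consisting of a vertex of $G$, its centre, and $d_i-1$ of its neighbours.

There are no disjoint sets $S_1,\dots,S_h$ with independent union such that each $S_i$ is an $i$-star. For otherwise, take a model rooted at their union, and label the vertices of $S_i$ by the edges of $H$ at $i$. Join each two equally labelled vertices within their two branch sets, and extend these paths to the centres where necessary. This gives an $H$-subdivision.

Take a longest sequence $S_1,\dots,S_t$ of this kind, so $t<h$. Its union $I_0$ has size less than $2e$. There is a separation $(A,B)$ of order $|I_0|$ pointing to $\mathcal M$ such that $A$ contains, and hence equals, the closure of $I_0$. By (P4), $Q=A\cap B$ is a basis of $A$. We claim that
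$$\rho(Q\cup N(v))\le|Q|+\Delta-1\qquad\text{for }v\notin Q.\tag{1}$$
If $v\in A\setminus B$, this holds because $N(v)\subseteq A$. If $v\notin A$, then $I_0\cup\{v\}$ is independent, and failure of (1) would allow us to add a $(t+1)$-star centred at $v$.

Now take a longest sequence of distinct vertices $x_1,\dots,x_j\in Q$, $j\le h$, with disjoint sets $L_i\subseteq N(x_i)\setminus Q$ of size $d_i-1$, such that $I=Q\cup\bigcup_i L_i$ is independent. Again $j<h$, and $|I|\le4e$. Put $X=\{x_1,\dots,x_j\}$. The required inequality holds for $v\in Q\setminus X$ by maximality, and for $v\notin Q$ by (1) and submodularity. ∎

## 4. Constructing a bag of small degree

We keep the $K_{2\theta}$-model $\mathcal M$ in $G$.

**Lemma 9 (common separator).** *Let $d\geq0$, and let $I$ be independent with $2|I|+d<\theta$. There is a set $Z$ of size $2|I|$ with the following property. Whenever $\rho(I\cup F)\le|I|+d$, some separation $(A,B)$ pointing to $\mathcal M$ satisfies*
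$$F\subseteq A\qquad\text{and}\qquad|(A\cap B)\setminus Z|\le2d.$$

*Proof.* Put $p=|I|$. Choose a set $J$ of $p$ vertices, disjoint from $I$, with $I\cup J$ independent. There are $p$ disjoint $I$–$J$ paths, since otherwise Menger's theorem and (P2) contradict the independence of $I$ or of $J$. Choose $J$ and these paths to minimise their total length, and let $P$ be their vertex set.

Every $u\in P$ lies in the closure of $I\cup J$. Otherwise we could stop its path at $u$ and replace that path's end in $J$ by $u$. Hence $\rho(P)=2p<\theta$. Let $(A^*,B^*)$ be a separation of order $2p$ pointing to $\mathcal M$ with $P\subseteq A^*$, and put $Z=A^*\cap B^*$.

Given $F$, take a separation $(A',B')$ of order at most $p+d$ pointing to $\mathcal M$ with $I\cup F\subseteq A'$. The set $I\cup(J\cap A')$ is an independent subset of $A'$, so $|J\cap A'|\le d$. Thus at least $p-d$ of our paths start in $A'$ and end outside it. Each meets $A'\cap B'$ in a vertex of $A^*$. Therefore
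$$|(A'\cap B')\setminus A^*|\le(p+d)-(p-d)=2d.$$
By (P3), $(A'\cup A^*,B'\cap B^*)$ points to $\mathcal M$. Its separator lies in $Z\cup((A'\cap B')\setminus A^*)$. ∎

**Lemma 10.** *Let $Z\subseteq V(G)$ and $q\ge0$, and write $\|F\|=|F\setminus Z|$. There is a vertex set $W\supseteq Z$ such that:*

* **(W1)** *every component $C$ of $G-W$ has $\|N(C)\|\le q$ and contains no branch set of $\mathcal M$;*
* **(W2)** *if $(A,B)$ points to $\mathcal M$ and $\|A\cap B\|\le q$, then $\|W\cap A\|\le\|A\cap B\|$.*

*Proof.* Choose a smallest $W\supseteq Z$ satisfying (W1); the set $V(G)$ is a candidate. Suppose that (W2) fails. Choose a violating separation $(A,B)$, with separator $T$, for which $\|T\|$ is minimum.

Let $C$ be a component of $G-W$. The separation $(A\setminus C,\,B\cup N[C])$ points to $\mathcal M$, and its first side contains $W\cap A$. Its separator is $(T\setminus C)\cup(N(C)\setminus B)$. The minimality of $\|T\|$ therefore gives
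$$\|T\cap C\|\le\|N(C)\setminus B\|.\tag{2}$$

Put $W'=Z\cup T\cup(W\setminus A)$. Since $\|T\|<\|W\cap A\|$, we have $|W'|<|W|$. Let $C'$ be a component of $G-W'$. It lies in $A\setminus B$ or in $B\setminus A$.

In the first case, $N(C')\subseteq Z\cup T$, and $C'$ contains no branch set by (P1).

In the second case, $C'$ avoids $W$, so it lies in a component $C$ of $G-W$ and contains no branch set. Moreover
$$N(C')\subseteq(N(C)\cap B)\cup(T\cap C),$$
so (2) gives $\|N(C')\|\le\|N(C)\|\le q$.

Thus $W'$ satisfies (W1), a contradiction. ∎

Let $G\langle W\rangle$ be obtained from $G[W]$ by making $N(C)$ a clique for every component $C$ of $G-W$. For the rest of this section and the next, fix integers $s,p,d\ge0$ and put
$$\ell=2p+2d,\qquad a=2\ell+2,\qquad b=a+\ell+4d^2.$$

**Lemma 11.** *Let $|R|=a$, and suppose that $G$ has an $(s,p,d)$-tame $R$-rooted model. There is a set $W^+\supseteq R$ such that every component of $G-W^+$ has fewer than $a$ neighbours, and $G\langle W^+\rangle^R$ has at most $s$ vertices of degree greater than $b$.*

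*Proof.* Here $\theta=\ell+1$. Let $X$ and $I$ witness tameness. Take $Z$ from Lemma 9, and then $W$ from Lemma 10 with $q=2d$. Every component of $G-W$ has at most $|Z|+2d\le\ell$ neighbours.

We first show that each $v\in W\setminus X$ has degree at most $\ell+4d^2$ in $G\langle W\rangle$. Lemma 9 gives a separation $(A,B)$ pointing to the model with $N(v)\subseteq A$ and $\|A\cap B\|\le2d$. By (W2), at most $\ell$ vertices of $W$ lie in $Z\cup A$.

Consider a neighbour $w\notin Z\cup A$ of $v$ in $G\langle W\rangle$. It is not adjacent to $v$ in $G$, so $v,w\in N(C)$ for some component $C$ of $G-W$. This component meets both $A$ and $B$ and avoids $Z$, so it meets $(A\cap B)\setminus Z$. There are at most $2d$ such components, each with at most $2d$ neighbours outside $Z$. This proves the degree bound.

Now put $W^+=W\cup R$. By (W1), every branch set meeting a component $C$ of $G-W$ also meets $N(C)$. Hence $|R\cap C|\le\ell$. A component of $G-W^+$ inside $C$ has all its neighbours in $N(C)\cup(R\cap C)$, so it has at most $2\ell<a$ of them.

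In passing from $G\langle W\rangle$ to $G\langle W^+\rangle^R$, a vertex of $W\setminus X$ gains neighbours only in $R$, so its degree is at most $b$. A vertex of $R\cap C$ has all its neighbours in $R\cup N(C)$, so its degree is at most $a+\ell\le b$. ∎

## 5. Proofs of Theorems 1 and 2

Call a nonempty set $U\subseteq V(G)$ *rich* if $G[N[U]]$ has an $R$-rooted model for some $R\supseteq N(U)$ with $|R|=a$.

**Lemma 12.** *Let $G$ be any graph, and let $S\subseteq V(G)$ with $|S|\le a$. There are disjoint, pairwise non-adjacent rich sets $U_1,\dots,U_t$ avoiding $S$, possibly with $t=0$, such that the following graph $G'$ has no $K_{2a}$-minor: delete all the $U_i$ from $G$, and make $S$ and each $N(U_i)$ into cliques.*

*Proof.* Choose disjoint, pairwise non-adjacent rich sets avoiding $S$ with the largest possible union. Suppose that $G'$ has a $K_{2a}$-model.

Among the separations $(A,B)$ of $G'$ that point to this model and have $S\subseteq A$, choose one of minimum order. The separation $(S,V(G'))$ is a candidate, so $Q=A\cap B$ has size at most $a$. By (P4),
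$$\rho(Q)=\rho(A)\ge\rho(S)=|Q|.$$
Thus $Q$ is independent. Lemma 6 gives an $R$-rooted model in $G''=G'[B]-E(G'[Q])$, where $Q\subseteq R$ and $|R|=a$.

Call $U_i$ *absorbed* if $N(U_i)$ meets $B\setminus A$. In that case $N(U_i)\subseteq B$, because it is a clique of $G'$. Let $U$ be the union of $B\setminus A$ and all absorbed sets. Then $U$ avoids $S$, and $N_G(U)\subseteq Q$.

Every edge of $G''$ has an end in $B\setminus A$. So it is an edge of $G$, or has both ends in $N(U_i)$ for an absorbed $U_i$. By the minimality of $|Q|$, every vertex of $Q$ is incident with such an edge. Hence $N_G(U)=Q$.

For each absorbed $U_i$, take an $N(U_i)$-rooted model in $G[N[U_i]]$ and contract its branch sets onto their roots. This realises $G''$ as a minor of $G[N[U]]$, with each vertex of $G''$ lying in the set that represents it. Hence $G[N[U]]$ has an $R$-rooted model, and $U$ is rich.

The set $U$ is disjoint from and non-adjacent to the unabsorbed sets. Replacing the absorbed sets by $U$ enlarges the union, a contradiction. ∎

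**Proposition 13.** *Suppose that every $K_a$-model in every induced subgraph of $G$ is $(s,p,d)$-tame in that subgraph. Then $G$ has an $(s,b+1,2a)$-decomposition of adhesion at most $a$.*

*Proof.* Call a graph *good* if it has such a decomposition. Spanning subgraphs of good graphs are good. If two good graphs intersect in a complete graph on at most $a$ vertices, their union is good: join two bags containing that clique, one from each decomposition. This changes no torso.

We show by induction on $|V(G)|$ that $G^S$ is good whenever $|S|\le a$. The empty graph is good. Apply Lemma 12. The graph $G'$ is good, using a single bag. By gluing along the sets $N(U_i)$, it suffices to show that each $G[N[U_i]]^{N(U_i)}$ is good.

Put $G_i=G[N[U_i]]$, and let $R\supseteq N(U_i)$ witness that $U_i$ is rich. Apply Lemma 11 in $G_i$. The graph $G_i\langle W^+\rangle^R$ is good, again using a single bag.

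Let $C$ be a component of $G_i-W^+$, with neighbourhoods now taken in $G_i$. Since $C$ avoids $R$ and $|N(C)|<|R|$, the set $N[C]$ misses a vertex of $R$. So $G_i[N[C]]^{N(C)}$ is good by induction. Gluing these graphs to $G_i\langle W^+\rangle^R$ shows that $G_i^R$ is good, and hence so is $G_i^{N(U_i)}$. ∎

**Proof of Theorem 1.** By Lemma 7, Proposition 13 applies with $(s,p,d)=(r-1,(r-1)^2,r-2)$. This gives $a=4r^2-4r-2$ and $b=10r^2-22r+12$. ∎

**Proof of Theorem 2.** Take $(s,p,d)=(h-1,4e,\Delta-1)$. Then $a=16e+4\Delta-2<20e$ and $b=24e+4\Delta^2-2\Delta$. Since $a/2\ge2e$, Lemma 8 shows that Proposition 13 applies. ∎

## 6. Proof of Theorem 3

Put $k=r(r-1)$. Given a node $t$ of a tree-decomposition of $G$, a *limb at $t$* is the subgraph induced by the bags in one component of the tree minus $t$. Its *interior* consists of its vertices outside the bag $V_t$. Different limbs at $t$ have disjoint interiors.

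We maintain a tree-decomposition of adhesion less than $k$ whose nodes are *finished* or *active*. Finished nodes have torsos as required by the theorem. At an active node, every limb has a model rooted at its adhesion set. Start with a single active bag.

Let $t$ be active, with torso $G'$. If $G'$ has no $K_{2k}$-minor, declare $t$ finished. Otherwise take a $K_{2k}$-model $\mathcal M$ in $G'$, and apply Lemma 10 to it with $Z=\emptyset$ and $q=k-1$.

Replace $t$ by a star with a finished central bag $W$ and an active leaf bag $N_{G'}[C]$ for each component $C$ of $G'-W$. Every old adhesion set at $t$ is a clique of $G'$. Attach its limb to the centre if that clique lies in $W$, and otherwise to the unique leaf whose component $C$ it meets. The adhesion stays below $k$, and the torsos and limbs at all other nodes are unchanged. We check the new nodes.

**The leaves.** The separation $(N_{G'}[C],V_t\setminus C)$ points to $\mathcal M$ by (W1) and (P2). Its separator is independent by (W2). By Lemma 6, $G'-C$ has an $N_{G'}(C)$-rooted model using only edges with an end outside $N_{G'}[C]$. Each such edge belongs to $G$ or comes from an old limb not attached to this leaf. Expanding by the rooted models of those limbs gives the model required at the leaf.

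Each leaf bag misses a branch set of $\mathcal M$, so it is smaller than $V_t$. Thus the process terminates.

**The centre.** Any two vertices in the adhesion set of a limb at the centre are joined by a path in $G$ whose inner vertices lie in that limb's interior. For an old limb, use its rooted model. For a new limb, take a path through $C$ in $G'$, and replace edges not in $G$ by paths through old limbs attached to that leaf.

The rooted models of the old limbs realise $G'$ as a minor of $G$, with each $w\in V_t$ represented by a connected set $Y_w\ni w$. So $\mathcal M$ lifts to a $K_{2k}$-model $\widehat{\mathcal M}$ in $G$. Apply Lemma 7 to $\widehat{\mathcal M}$, obtaining an exceptional set $X$ with $|X|\le r-1$.

Let $v\in W\setminus X$. Since $(r-1)^2+r-2=k-1$, there is a separation $(A,B)$ of $G$ of order less than $k$ that points to $\widehat{\mathcal M}$ and has $N_G(v)\subseteq A$.

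Let $T=\{w\in V_t:Y_w\cap A\cap B\ne\emptyset\}$, so $|T|<k$. Let $U$ be a component of $G'-T$ containing a branch set of $\mathcal M$. The set $\bigcup_{w\in U}Y_w$ is connected, avoids $A\cap B$ and contains a branch set of $\widehat{\mathcal M}$. It therefore lies in $B\setminus A$. Applying (W2) to $(V_t\setminus U,N_{G'}[U])$ now gives $|W\cap A|\le k-1$.

Every torso neighbour of $v$ outside $A$ is joined to $v$ by a path through the interior of a limb whose adhesion set contains both. Since $N_G(v)\subseteq A$, this path has an inner vertex in $A\cap B$. So at most $k-1$ limbs occur, each contributing at most $k-2$ neighbours. The torso degree of $v$ is at most
$$(k-1)+(k-1)(k-2)<r^4.\qquad∎$$

## 7. Proof of Theorem 4

Fix $r,s,D,m$, and let $n$ be sufficiently large in terms of them. Consider an $(s,D,m)$-decomposition of a graph $G$ and a bag $W$. Call a vertex of $W$ *heavy* if its torso degree is at least $D$. We use three facts, of which the first two are standard.

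* **(F1)** For each component $C$ of $G-W$, the set $N(C)$ lies in an adhesion set at $W$. In particular, it is a clique of the torso.
* **(F2)** Given connected sets that pairwise intersect or are adjacent, some bag meets them all. If $W$ meets all branch sets of a $K_t$-model, its torso has a $K_t$-minor.
* **(F3)** Suppose that $v$ has a neighbour in each of $n$ disjoint connected sets that avoid $v$ and meet $W$. Then $v$ lies in $W$ and is heavy.

For (F3), take a path from $v$ through each set to its first vertex in $W\setminus\{v\}$. If $v\notin W$, the ends form a $K_n$ in the torso by (F1). This is impossible for $n>\max(s,D,m)$. So $v\in W$, and the ends are torso neighbours of $v$.

Let $\Gamma_n$ consist of $n$ disjoint paths, called *strands*, with one edge between each two strands. We take the strands long enough that these edges, and all edges attached later, meet them in distinct vertices. Strand vertices thus always have degree at most $3$. By (F2), if $G$ contains $\Gamma_n$, then some bag meets all its strands, and that bag has at most $s$ heavy vertices.

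### (a) Exceptional vertices

Add $r-1$ vertices to $\Gamma_n$, each with a neighbour on every strand. Only these vertices have degree above $3$, so there is no $K_r$-subdivision. By (F3), they are all heavy in a bag meeting every strand. Hence $s\ge r-1$.

### (b) Adhesion

Following an example in [9], take an $n^2\times n^2$ grid and split its columns into $n$ consecutive groups of size $n$. For each group, add a *hub* adjacent to the top vertices of its columns. This graph is planar.

Put $z=(r-3)(r-4)-1$. Add a copy of $\Gamma_n$, and for $i=1,\dots,z$ join row $i$ to strand $i$ by one edge.

A $K_r$-subdivision would have all its branch vertices in the planar part. At most $z/2<\binom r2-(3r-6)$ of its paths could leave that part. The remaining paths would give a planar graph with $r$ vertices and more than $3r-6$ edges. So there is no $K_r$-subdivision.

Let $W$ meet all strands. Not all hubs are heavy, so by (F3) some column lies in a component $C$ of $G-W$. For $i\le z$, the union of row $i$ and strand $i$ is connected and meets both $C$ and $W$, so it meets $N(C)$. Thus $|N(C)|\ge z$.

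By (F1), $a\ge z$ and the torso contains $K_z$. Either all vertices of this clique are heavy and $s\ge z$, or one is not and $D\ge z$.

### (c) The clique minor

Take the same grid, with $n$ hubs above the columns and, symmetrically, $n$ hubs to the left of the rows.

Extend $m$ rows to the right by paths drawn so that each two cross exactly once. Near each crossing, join the two paths by an uncrossed edge, subdividing them as necessary. The extended rows form a $K_m$-model. Extend $m$ columns downwards in the same way. The resulting drawing has $m(m-1)$ crossings.

Suppose that this graph has an $(s,D,m)$-decomposition. Apply (F2) to all unions of one row and one column. Some bag then meets every row or every column. By (F2) and (F3), its torso has both a $K_m$-minor and $n>s$ heavy vertices, a contradiction.

The graph therefore contains a $K_r$-subdivision, so $m(m-1)$ is at least the crossing number of $K_r$. In an optimal drawing of $K_r$, every copy of $K_5$ contains a crossing, and every crossing belongs to $r-4$ copies. Hence
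$$m(m-1)\ge\frac1{r-4}\binom r5=\frac15\binom r4.$$

### (d) Degree

Put $k=r-2$, $L=\lfloor\log_2(k-1)\rfloor\ge2$ and $u=\lfloor k/L\rfloor$.

**Construction.** A *cell* is a copy of $\Gamma_n$ together with a hub that has a neighbour on each strand. A *unit* consists of $2^L$ cells and some additional vertices, called *ports*.

For each level $j\in\{1,\dots,L\}$, partition the cells of the unit into $2^j$ groups of size $2^{L-j}$. Give each group $u$ new ports of level $j$. Join each of these ports to $2^j$ strands in every cell of its group, by one edge per strand, so that no strand is joined to two ports.

Let $G$ consist of $s+1$ units and one *central* copy of $\Gamma_n$. Join every port by one edge to a central strand of its own.

Ports have degree $2^L+1\le k$, so only hubs have degree at least $r-1$. Each cell has $uL\le k$ ports, and these separate its hub from all other hubs. Thus $G$ has no $K_r$-subdivision. It also has no $r$-block, since every vertex of an $r$-block has degree at least $r-1$.

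**Cliques in the torso.** Let $W$ meet all central strands. Fix a unit such that neither it nor the central strands of its ports contain a heavy vertex. For each of its ports $v$, take a path from $v$ to $W$ using only $v$ and its central strand. Let $w(v)$ be the first vertex of this path in $W$, possibly $v$ itself.

Let $c$ be a cell of this unit. Its hub is not heavy, so by (F3) one of its strands lies in a component $C_c$ of $G-W$. Every strand of $c$ then meets $N[C_c]$. Say that $c$ *keeps* its port $v$ if $v\in N[C_c]$, and *drops* it otherwise. Then:

* if $c$ keeps $v$, then $w(v)\in N(C_c)$;
* if $c$ drops a port $v$ of level $j$, then each of the $2^j$ strands of $c$ joined to $v$ meets $N(C_c)$.

Suppose that some cell drops more than half of its level-$L$ ports. Then it contains a torso clique on more than $u2^{L-1}$ vertices, so $D>u2^{L-1}$. This implies (3) below. We may therefore define $j(c)$, for every cell $c$, as the least level at which $c$ keeps at least half of its ports.

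**Counting neighbours.** For each cell $c$, we choose a set $P_c\subseteq N(C_c)$ with $|P_c|\ge u2^{j(c)-2}$.

* If $j(c)\ge2$, use the vertices of $c$ supplied by its dropped ports of level $j(c)-1$.
* If $j(c)=1$, use one vertex supplied by each of its $u$ ports of level $L$, whether kept or dropped.

A level-$L$ port belongs to just one cell, so the sets $P_c$ are pairwise disjoint. Since $L\ge2$, the set $P_c$ contains no $w(v)$ with $v$ of level $j(c)$. By (F1), if $c$ keeps a port $v$ of level $j(c)$, then $w(v)$ is adjacent in the torso to all of $P_c$.

Some level $j$ equals $j(c)$ for at least $2^L/L$ cells. Summed over the $u2^j$ ports $v$ of that level, the torso degrees of the vertices $w(v)$ total at least
$$\frac{2^L}{L}\cdot\frac u2\cdot u2^{j-2}.$$
None of these vertices is heavy. Averaging gives
$$D>\frac{u2^L}{8L}.\tag{3}$$
Finally, $u\ge k/(2L)$ and $2^L\ge k/2$, so
$$D>\frac{k^2}{32L^2}\ge\frac{(r-2)^2}{32\log_2^2r}.\qquad∎$$
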